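\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\pmi}{{\bf p}_-}
\newcommand{\ppl}{{\bf p}_+}
\newcommand{\ppm}{{\bf p}_\pm}
\newcommand{\tr}{\tilde r}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Sharp Existence Criterion for a Degenerate Isoperimetric Problem and the Speeds of Bi-stable Traveling Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study planar curves of least length in a metric $W\,|dp|^2$ that degenerates at the wells of $W$, subject to a constraint on Euclidean area. To each non-degenerate well we attach an explicit number $\kappa$, computed from the Taylor coefficients of $W$ through order four. We prove that minimizers exist for all distinct endpoints and all areas if and only if $\kappa\leq0$ at every well. For curves joining the wells of a double-well potential it is enough that $\kappa\leq 0$ at one well where area is cheapest, and no weaker condition on the behavior of $W$ near its wells suffices. As an application, we show that the speeds of the associated Hamiltonian traveling waves fill an interval about zero, and we identify its endpoints.

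\section{Introduction}

Let $W:\R^2\to[0,\infty)$ vanish at exactly two points $\pmi$ and $\ppl$, its wells, and let $F=\sqrt W$. This article concerns the isoperimetric problem
\begin{equation}\label{isop}
m(A):=\inf\big\{E(\gamma):\ \gamma:[0,1]\to\R^2\ \mbox{Lipschitz},\ \gamma(0)=\pmi,\ \gamma(1)=\ppl,\ \mP(\gamma)=A\big\},
\end{equation}
where
\[
E(\gamma):=\int_0^1F(\gamma)|\gamma'|\,dt,\qquad \mP(\gamma):=-\int_\gamma p_2\,dp_1 .
\]
Up to an additive constant, $\mP(\gamma)$ is the signed Euclidean area between $\gamma$ and a fixed curve. The difficulty is that a minimizing sequence may wind ever more tightly around a well and shed part of its area in the limit.

The problem was introduced by Alama, Bronsard, Contreras, Dadok and Sternberg \cite{ABCDS}. Its solutions yield traveling waves $U(x_1-\nu t)$ of the Hamiltonian system $\J u_t=\Delta u-\nabla W(u)$, that is, solutions of
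\begin{equation}\label{tw}
U''+\nu\J U'=\nabla W(U),\qquad U(\pm\infty)=\ppm,\qquad \J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The main result of \cite{ABCDS}, Theorem 3.1 there, solves \eqref{isop} for every $A$ under a hypothesis called Assumption A. It requires that in a ball about each well, the problem of joining a point to the well be solvable for every area. This was verified when $W$ is exactly quadratic near the wells. Dadok and Sternberg \cite{DS} then treated smooth $W$ with positive definite Hessians at the wells. They proved existence for $A$ close to the area of an unconstrained geodesic, and they showed that existence can fail for other $A$, starting from the radial well $r^2+br^4$ with $b>0$. They also recast \eqref{isop} as a geodesic problem in $\R^3$ and observed that all areas are attained if the vertical lines over the wells are not geodesics. That condition is not necessary, as quadratic wells show.

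Our main result, Theorem \ref{main}, determines exactly which non-degenerate wells guarantee existence for every area. Choose Euclidean coordinates centered at a well $w$ in which $W$ has the Taylor expansion
\begin{equation}\label{taylor}
W(p)\sim\lambda_1^2p_1^2+\lambda_2^2p_2^2+\sum_{i+j\geq3}a_{ij}\,p_1^ip_2^j,\qquad\lambda_1,\lambda_2>0 .
\end{equation}
The number $\Lambda_w:=\lambda_1+\lambda_2$ is the price, in length, of a unit of area shed at $w$. We call $w$ a \emph{cheapest} well if $\Lambda_w$ is as small as possible. Define $\kappa=\kappa(w)$ by
\begin{equation}\label{kappa}
\begin{split}
8\kappa:={}&\frac{12a_{40}}{\lambda_1^2}+\frac{4a_{22}}{\lambda_1\lambda_2}+\frac{12a_{04}}{\lambda_2^2}
-\Big(19+\frac{4\lambda_1}{\lambda_2}\Big)\frac{a_{30}^2}{\lambda_1^4}-\Big(19+\frac{4\lambda_2}{\lambda_1}\Big)\frac{a_{03}^2}{\lambda_2^4}\\
&-\frac{14a_{30}a_{12}}{\lambda_1^3\lambda_2}-\frac{14a_{03}a_{21}}{\lambda_1\lambda_2^3}-\frac{3(a_{12}^2+a_{21}^2)}{\lambda_1^2\lambda_2^2}.
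\end{split}
\end{equation}
We prove that \eqref{isop} has a solution for every $A$ as soon as $\kappa\leq0$ at one cheapest well. If this condition fails, then $W$ can be altered away from its wells so that there is no solution for any large $|A|$. For a fixed potential we prove an equivalence, Theorem \ref{iff}: minimizers exist for all distinct endpoints and all areas if and only if $\kappa\leq0$ at every well. In particular, Assumption A holds at a well precisely when $\kappa\leq0$. The criterion is easy to apply. For $b>0$, the potentials
\[
|(p_1+ip_2)^2-1|^2,\qquad(1-p_1^2)^2+b^2p_2^2,\qquad\tfrac14(1-|p|^2)^2+b^2p_2^2
\]
have $\kappa=-4$, $-2-1/b$ and $-2-2/b$ respectively at both wells, so for each of them every area is attained.

It may be surprising that no further Taylor coefficients are needed when $\kappa=0$. The reason can be seen for a radial well $W=r^2+br^{2k}$ with $k\geq2$. A curve that sheds area at the origin has Lagrange multiplier $\pm2$. Parametrized so that $|u'|=F(u)$, it solves $u''\pm2\J u'=\frac12\nabla W(u)$, and conservation of angular momentum gives
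\[
(r')^2=b\,r^{2k}.
\]
If $b\leq0$ the curve cannot approach the well. If $b>0$ its length $\int W\,dt$ is comparable to $\int_0r^{2-k}\,dr$, which is finite only for $k<3$. For smooth $W$ this leaves only $k=2$. A general well has no conserved angular momentum, and in Section 2 we construct approximate integrals to take its place.

Section 3 treats \eqref{isop}. Besides the main theorem, it contains a description of what happens for a fixed superquadratic potential and large $|A|$, complete apart from one borderline case. In Section 4 we take up the question, raised in \cite{ABCDS}, of how the speed is related to the area and which speeds occur. Non-zero speeds were obtained in \cite{ABCDS,DS} under additional non-degeneracy hypotheses on the standing waves. Theorem \ref{speeds} needs no such hypothesis and no condition on $\kappa$. It shows that the speeds arising from minimizers form an interval with $0$ in its interior, whose endpoints are $\sqrt2$ times the extreme slopes of $m$. We also rule out all finite-energy waves with $|\nu|>\sqrt2\Lambda_w$, except possibly at one resonant value of $|\nu|$. We do not address the stability of the waves.

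\section{The behavior at one well via approximate calibrations}

Throughout the article we assume:
\begin{enumerate}
\item[(H1)] $W:\R^2\to[0,\infty)$ is continuous, and its set of zeros (wells) is finite and non-empty.
\item[(H2)] $W$ is $C^2$ near each well, with positive definite Hessian at the well.
\item[(H3)] $\int_1^\infty\min_{|p|=s}F(p)\,ds=\infty$.
\end{enumerate}
\emph{Whenever $\kappa(w)$ is mentioned, $W$ is also assumed to be of class $C^{5,1}$ near $w$.} Hypothesis (H3) holds if $\liminf_{|p|\to\infty}W>0$. It ensures that curves which meet a bounded set and have bounded $E$ remain in a bounded set.

In this section curves lie in a set $\Omega$, which is either $\R^2$ or a closed disc containing at least one well and having none on its boundary. The set of wells in $\Omega$ is $Z$, and $B_r(Z)$ is its $r$-neighborhood. We write $m(p,q,A)$ for the infimum of $E$ over Lipschitz curves in $\Omega$ from $p$ to $q$ with $\mP=A$. When working near one well we use the coordinates of \eqref{taylor}, positively oriented; this changes $\mP$ only by endpoint terms. We identify $1$-forms with vector fields, and $C$, $\delta$ denote positive constants that may change from line to line.

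\subsection{The calibration and its obstruction}

Near a well $w=0$ let
\[
X_0(p):=(-\lambda_2p_2,\lambda_1p_1),\qquad\tr(p):=\tfrac12(\lambda_1p_1^2+\lambda_2p_2^2).
\]
The field $X_0$ is tangent to the level ellipses of $\tr$, its curl is $\Lambda_w$, and $|X_0|^2$ is the quadratic part of $W$. It is the limiting case $\beta=0$ of the calibrations of \cite{ABCDS}, and it is used in \cite{DS}. Section 2.3 of \cite{ABCDS} corrects those calibrations by formal power series when $0<\beta<\pi$. At $\beta=0$ the same recursion meets an obstruction, which is $\kappa$.

\begin{lemma}\label{normal}
Let $W$ be $C^{5,1}$ near the well $0$. There are homogeneous polynomials $g_3,g_4,g_5,\rho_3$ of the indicated degrees such that
\[
X:=X_0+\nabla(g_3+g_4+g_5),\qquad V:=W-|X|^2,\qquad\rho:=\tr+\rho_3
\]
satisfy
\begin{equation}\label{nf}
V=\kappa\tr^2+O(|p|^6),\qquad\nabla V=2\kappa\tr\nabla\tr+O(|p|^5),\qquad X\cdot\nabla\rho=O(|p|^4).
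\end{equation}
\end{lemma}

\begin{proof}
Let $\mD=X_0\cdot\nabla$ and $z=\sqrt{\lambda_1}p_1+i\sqrt{\lambda_2}p_2$. Then $\mD(z^j\bar z^k)=i\sqrt{\lambda_1\lambda_2}\,(j-k)z^j\bar z^k$. So $\mD$ is invertible on forms of odd degree, and its range on quartic forms consists of those with mean zero over the circle $|z|^2=2$, on which $\tr=1$. Write $W_n$ for the part of \eqref{taylor} of degree $n$. We can then solve successively
\begin{gather*}
2\mD g_3=W_3,\qquad2\mD g_4=W_4-|\nabla g_3|^2-\kappa\tr^2,\\
2\mD g_5=W_5-2\nabla g_3\cdot\nabla g_4,\qquad\mD\rho_3=-\nabla g_3\cdot\nabla\tr,
\end{gather*}
provided $\kappa$ is the mean of $W_4-|\nabla g_3|^2$. These equations give \eqref{nf}.

It remains to compute this mean. One finds $g_3=b_0p_1^3+b_1p_1^2p_2+b_2p_1p_2^2+b_3p_2^3$ with
\[
b_1=\frac{a_{30}}{2\lambda_1},\quad b_2=-\frac{a_{03}}{2\lambda_2},\quad3b_3=\frac{a_{12}+4\lambda_2b_1}{2\lambda_1},\quad3b_0=\frac{4\lambda_1b_2-a_{21}}{2\lambda_2}.
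\]
The means of $p_1^4$, $p_1^2p_2^2$, $p_2^4$ are $3/(2\lambda_1^2)$, $1/(2\lambda_1\lambda_2)$, $3/(2\lambda_2^2)$, and the other two quartic monomials have mean zero. Substitution yields \eqref{kappa}.
\end{proof}

In the remainder of this section we will prove:

\begin{thm}\label{iff}
The infimum $m(p,q,A)$ is attained by a Lipschitz curve for all $p\neq q$ in $\Omega$ and all $A\in\R$ if and only if $\kappa(w)\leq0$ for every $w\in Z$.

More precisely, if $\kappa(w)>0$, then there are $C,a_0>0$ such that $m(p,w,A)$ is not attained whenever
\begin{equation}\label{window}
C|p-w|<|A-\mP([p,w])|\leq a_0,
\end{equation}
where $[p,w]$ is the line segment from $p$ to $w$.
\end{thm}

\begin{rmrk}\rm
Take for $\Omega$ a closed ball about a single well. The theorem then says that Assumption A of \cite{ABCDS} holds in that ball if and only if $\kappa\leq0$, whatever the radius. The proof of nonexistence is local, so it applies to open balls as well.
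\end{rmrk}

\subsection{Shedding area at a well}

Existence of the relaxed minimizers defined below, and their Euler--Lagrange equation, are essentially due to Dadok and Sternberg \cite[Section 2]{DS}, who work with geodesics in $\R^3$. We give planar proofs, since we need the precise price of shed area under our weaker hypotheses.

From now on, much as in \cite{ZS}, a \emph{curve} is a continuous map $\gamma:[0,1]\to\Omega$ that is locally Lipschitz on $\{t:\gamma(t)\notin Z\}$ and has $E(\gamma)<\infty$. All line integrals are taken over this set of $t$. Its components give the \emph{arcs} of $\gamma$. Every curve can be reparametrized so that $F(\gamma)|\gamma'|$ is constant a.e.

Fix a smooth compactly supported function $f$ such that $\omega:=(-p_2,0)+\nabla f$ equals $X_0/\Lambda_w$ near each well $w$. Then
\begin{equation}\label{om}
|\omega|\leq CF\ \mbox{ on bounded subsets of }\Omega,\qquad\Lambda_w|\omega|=(1+o(1))F\ \mbox{ at }w.
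\end{equation}
So $\mP(\gamma):=\int_\gamma\omega-f(\gamma(1))+f(\gamma(0))$ extends $\mP$ to all curves. Let $\Lambda(\gamma)$ be the least value of $\Lambda_w$ among the wells met by $\gamma$, or $+\infty$ if there are none. With the convention $\infty\cdot0=0$, set
\[
E_A(\gamma):=E(\gamma)+\Lambda(\gamma)\,|A-\mP(\gamma)|.
\]

\begin{lemma}\label{relax}
(a) Every curve can be turned into a Lipschitz curve, with the same endpoints and meeting the same wells, by deleting and inserting pieces near the wells of arbitrarily small total $E$-length.

(b) Every curve $\gamma$ from $p$ to $q$ satisfies $m(p,q,A)\leq E_A(\gamma)$.

(c) Let $\gamma_n$ be Lipschitz curves in a bounded set, with $E(\gamma_n)$ bounded and $\mP(\gamma_n)\to A$. After reparametrization, a subsequence converges uniformly to a curve $\gamma$ with $E_A(\gamma)\leq\liminf E(\gamma_n)$.
\end{lemma}

\begin{proof}
(a) Fix a small $r$. Only finitely many arcs leave $B_r(Z)$ or contain an end of $[0,1]$. Keep these, together with finitely many others, so that the remaining arcs have small total $E$-length. In each gap left by the kept arcs, the curve stays in one disc $B_r(w)$ and starts and ends at $w$; replace it there by the constant $w$. Finally, where a kept arc ends at a well, replace a short end piece by a line segment.

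(b) By (a) and \eqref{om} we may assume $\gamma$ is Lipschitz. We may also assume that it meets a well $w$ with $\Lambda_w=\Lambda(\gamma)$. Insert a detour at $w$ that runs along a segment to the level ellipse of $\tr$ of area $|A-\mP(\gamma)|/n$, goes $n$ times around it in the appropriate direction, and returns along the segment. The new curve has $\mP=A$. Since $X_0$ is tangent to the ellipse, the detour has $E$-length $\Lambda_w|A-\mP(\gamma)|+o(1)$ as $n\to\infty$.

(c) Pass to a subsequence along which $E(\gamma_n)$ tends to its lower limit, and parametrize so that $F(\gamma_n)|\gamma_n'|=E(\gamma_n)$. A curve joining two points at distance $d$ has Euclidean length at least $d/2$ outside the discs of radius $d/(4\#Z)$ about the wells. Hence the $\gamma_n$ are equicontinuous, and a subsequence converges uniformly to some $\gamma$.

Let $K$ be a finite union of compact intervals in $\{\gamma\notin Z\}$. On $K$ the $\gamma_n$ are eventually uniformly Lipschitz, so their derivatives converge weakly, and
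\[
\int_K\omega(\gamma_n)\cdot\gamma_n'\to\int_K\omega(\gamma)\cdot\gamma',\qquad\int_KF(\gamma)|\gamma'|\leq\liminf\int_KF(\gamma_n)|\gamma_n'| .
\]
In particular $\gamma$ is a curve. If it meets no well, take $K=[0,1]$ and we are done. Otherwise fix $\e>0$. If $K$ is large enough, then off $K$ the curves $\gamma_n$ eventually lie so near the wells met by $\gamma$ that $F\geq(1-\e)\Lambda(\gamma)|\omega|$ along them. Therefore
\[
\liminf E(\gamma_n)\geq\int_KF(\gamma)|\gamma'|+(1-\e)\Lambda(\gamma)\Big|A-\mP(\gamma)+\int_{[0,1]\setminus K}\omega(\gamma)\cdot\gamma'\Big| .
\]
Let $K$ exhaust $\{\gamma\notin Z\}$, and then let $\e\to0$.
\end{proof}

By (b), (c) and (H3), for all $p,q,A$ there is a curve from $p$ to $q$ with $E_A(\gamma)=m(p,q,A)$. We call it a \emph{relaxed minimizer}, and we call it a \emph{minimizer} if also $\mP(\gamma)=A$. Our nonexistence results exclude minimizers in this wide sense, while our existence results produce Lipschitz curves. We also note from (a) that $\int_\gamma\nabla g$ is the increment of $g$ along $\gamma$ whenever $g$ is smooth and $\nabla g$ vanishes on $Z$.

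Let $O$ be the largest open subset of $\Omega\setminus Z$ on which $W$ is $C^2$. It contains a punctured disc about each well.

\begin{prop}\label{mult}
Let $\gamma$ be a non-constant relaxed minimizer for $m(p,q,A)$ that meets a well. There is a number $c$, the \emph{multiplier} of $\gamma$, with the following properties.

(a) Each piece of $\gamma$ in $O$, parametrized so that $|u'|=F(u)$, solves
\begin{equation}\label{ode}
u''+c\,\J u'=\tfrac12\nabla W(u).
\end{equation}
It can reach a well only as $t\to\pm\infty$, and $\int W(u)\,dt\leq E(\gamma)$.

(b) $m(p,q,A+s)\leq m(p,q,A)+cs+o(s)$ as $s\to0$.

(c) $|c|\leq\Lambda(\gamma)$. If $|c|<\Lambda(\gamma)$, then $\gamma$ is a minimizer of finite Euclidean length, and hence has a Lipschitz parametrization.
\end{prop}

\begin{proof}
Parametrize so that $F(\gamma)|\gamma'|$ is constant. Let $\varphi$ be Lipschitz with compact support in the non-empty open set $\gamma^{-1}(O)\cap(0,1)$. For small $s$, the curve $\gamma+s\varphi$ meets the same wells as $\gamma$. Along this family $E$ and $\mP$ have derivatives
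\[
E'(\varphi)=\int|\gamma'|\,\nabla F(\gamma)\cdot\varphi+F(\gamma)\frac{\gamma'}{|\gamma'|}\cdot\varphi',\qquad\mP'(\varphi)=\int\J\gamma'\cdot\varphi ,
\]
and $\mP'\not\equiv0$. Since $\gamma$ minimizes $E_A$, we have $|E'(\varphi)|\leq\Lambda(\gamma)|\mP'(\varphi)|$ for all $\varphi$. Thus $E'=c\,\mP'$ for some $c$ with $|c|\leq\Lambda(\gamma)$. If $\mP(\gamma)\neq A$, then $E_A$ is differentiable along these variations, and so $|c|=\Lambda(\gamma)$.

In the parametrization $|u'|=F(u)$, the identity $E'=c\mP'$ is the weak form of \eqref{ode}. The rest of (a) follows from $|u'|\leq C|u-w|$ near $w$ and $F(u)|u'|=W(u)$. For (b), take $\mP'(\varphi)=1$ and apply Lemma \ref{relax}(b) to $\gamma+s\varphi$ with area $A+s$.

Suppose now that $|c|<\Lambda(\gamma)$. We have just seen that $\mP(\gamma)=A$. The linearization of \eqref{ode} at a well $w$ has an imaginary eigenvalue $i\mu$ exactly when
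\begin{equation}\label{char}
(\mu^2+\lambda_1^2)(\mu^2+\lambda_2^2)=c^2\mu^2 .
\end{equation}
The left side is positive and at least $\Lambda_w^2\mu^2$, so every well met by $\gamma$ is a hyperbolic equilibrium. A small neighborhood of a hyperbolic zero of a $C^1$ vector field contains no non-constant complete orbit, and orbits that converge to the zero do so exponentially \cite[Chapter IX]{Ha}. By the first fact, every arc with both ends at wells leaves a fixed neighborhood of $Z$, so there are finitely many arcs. By the second, each arc has finite Euclidean length.
\end{proof}

\subsection{Existence when $\kappa\leq0$}

At the critical values $c=\pm\Lambda_w$, equation \eqref{ode} undergoes a Hamiltonian Hopf bifurcation. It is classical that stability at such a bifurcation is governed by the sign of one quartic normal form coefficient \cite{So,LM}, and $\kappa$ plays that role here. What we need is a different statement, which concerns finite energy and includes the degenerate case $\kappa=0$. We prove it directly.

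\begin{prop}\label{liouville}
Suppose $\kappa(w)\leq0$ and $|c|=\Lambda_w$. Then \eqref{ode} has no solution on a half-line such that $|u'|=F(u)>0$, $u\to w$ at infinity, and $\int W(u)\,dt<\infty$.
\end{prop}

\begin{proof}
Let $w=0$ and suppose $u$ is such a solution. Reversing time changes the sign of $c$, so we take $c=\Lambda_w$. The estimates below do not depend on the direction of time, and we write them for $t\to+\infty$. Put $r=|u|$ and $\xi=u'-X(u)$, so that $|\xi|\leq Cr$ and $\int^\infty r^2\,dt<\infty$. Since $DX-DX^T=-\Lambda_w\J$, equation \eqref{ode} becomes
\begin{equation}\label{sys}
u'=X(u)+\xi,\qquad\xi'=-DX(u)^T\xi+\tfrac12\nabla V(u).
\end{equation}

\medskip\noindent 1. An approximate integral.

The linear part of \eqref{sys} is $u'=X_0(u)+\xi$, $\xi'=(-\lambda_1\xi_2,\lambda_2\xi_1)$. Let $\mathcal L$ denote differentiation along it. The form $N_2(\xi)=\frac12(\xi_1^2/\lambda_1+\xi_2^2/\lambda_2)$ satisfies $\mathcal LN_2=0$. The linear system has eigenvalues $\pm i\sqrt{\lambda_1\lambda_2}$, no three of which sum to zero, so $\mathcal L$ is injective on cubic forms in $(u,\xi)$. It never lowers the degree in $\xi$, so it is invertible on the cubic forms that are at least quadratic in $\xi$. Choose such a form $N_3$ with
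\[
\mathcal LN_3=\nabla N_2(\xi)\cdot D^2g_3(u)\,\xi ,
\]
and let $N=N_2+N_3$. We have $N=(1+O(r))N_2$, $|\nabla_uN_3|\leq C|\xi|^2$ and $|\nabla_\xi N_3|\leq Cr|\xi|$. Along \eqref{sys} the terms $\nabla N_2\cdot D^2g_3\,\xi$ cancel, and
\begin{equation}\label{Np}
N'=\tfrac12\nabla N_2(\xi)\cdot\nabla V(u)+O\big(r^2|\xi|^2+r|\xi|\,|\nabla V(u)|\big).
\end{equation}
By \eqref{nf} we also have
\begin{equation}\label{rhop}
\rho(u)'=\nabla\rho(u)\cdot\xi+O(r^4).
\end{equation}

\medskip\noindent 2. The case $\kappa=0$.

Now $\nabla V=O(r^5)$, and \eqref{Np} and \eqref{rhop} give
\[
|N'|\leq Cr^2\big(N+r^3\sqrt N\big),\qquad|(\rho^{3/2})'|\leq Cr^2\big(\sqrt N+r^3\big).
\]
Let $\bar r$ and $\bar N$ be the suprema of $r$ and $N$ over $[T,\infty)$, and let $\e=\int_T^\infty r^2\,dt$. Integrating from infinity,
\[
\bar N\leq C\e\big(\bar N+\bar r^3\sqrt{\bar N}\big),\qquad\bar r^3\leq C\e\big(\sqrt{\bar N}+\bar r^3\big).
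\]
For large $T$ the number $\e$ is small. The first inequality then gives $\sqrt{\bar N}\leq C\e\bar r^3$, and the second gives $\bar r=0$, a contradiction.

\medskip\noindent 3. The case $\kappa<0$.

Write $\mathcal E=r^2(|\xi|^2+r^4)$, and note that $r^4|\xi|\leq\mathcal E$. Since $\nabla N_2(\xi)\cdot\nabla\tr(u)=u\cdot\xi$, we obtain from \eqref{nf} and \eqref{sys}--\eqref{rhop} that
\begin{align*}
N'&=\kappa\,\tr\,(u_1\xi_1+u_2\xi_2)+O(\mathcal E),\\
(\rho^2)'&=2\tr\,(\lambda_1u_1\xi_1+\lambda_2u_2\xi_2)+O(\mathcal E),\\
(\tr\,u_1\xi_2)'&=\lambda_2\tr\,(u_1\xi_1-u_2\xi_2)+O(\mathcal E).
\end{align*}
The leading terms cancel in the derivative of
\[
M:=N-\frac{\kappa}{\Lambda_w}\Big(\rho^2-\frac{\lambda_1-\lambda_2}{\lambda_2}\,\tr\,u_1\xi_2\Big),
\]
so $M'=O(\mathcal E)$. Because $\kappa<0$ and $|\tr u_1\xi_2|\leq Cr(|\xi|^2+r^4)$, the function $M$ is comparable to $|\xi|^2+r^4$ for large $t$. Hence $|(\log M)'|\leq Cr^2$, which is integrable. This contradicts $M\to0$.
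\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{iff}]
Let $\gamma$ be a relaxed minimizer. It is non-constant since $p\neq q$. If it meets no well, it is Lipschitz and $\mP(\gamma)=A$. Otherwise let $w$ be a well on $\gamma$ with $\Lambda_w=\Lambda(\gamma)$. Some arc of $\gamma$ begins or ends at $w$. By Proposition \ref{mult}(a) it yields a solution of \eqref{ode} on a half-line that tends to $w$ and has $\int W(u)\,dt<\infty$. Proposition \ref{liouville} gives $|c|\neq\Lambda_w$, and Proposition \ref{mult}(c) completes the proof.
\end{proof}

\subsection{Nonexistence when $\kappa>0$}

We show that when $\kappa>0$, a minimizer cannot linger near the well. The differential inequality in the proof is of the kind used to detect dead cores in free boundary problems \cite{ADS}.

\begin{lemma}\label{core}
Let $X$ and $\rho$ be as in Lemma \ref{normal} at the well $w=0$. Suppose that $V=W-|X|^2$ is comparable to $|p|^{2k}$ near $0$ for some $k\in[2,3)$; this holds with $k=2$ if $\kappa>0$. Then there are $r_0,C>0$ with the following property. If a portion $\alpha$ of a minimizer lies in $\overline{B_{r_0}(0)}$ and has endpoints $p',q'$, then
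\[
E(\alpha)\leq C(|p'|+|q'|)^{3-k}.
\]
\end{lemma}

\begin{proof}
Write $y=|p'|+|q'|$.

\medskip\noindent 1. A spiral competitor.

Along solutions of $u'=X(u)\mp|u|^{k-1}\nabla\rho(u)$ near $0$, the quantity $\mp\rho(u)'$ is comparable to $\rho^{(k+1)/2}$. This follows from \eqref{nf}, since $k+1<4$. Let $\sigma$ be the curve that follows the forward solution with the upper sign from $p'$ to $0$, and then the solution with the lower sign from $0$ to $q'$. Changing variables from $t$ to $\rho$, we find $\int|u|^2dt\leq Cy^{3-k}$ and $\int|u|^{2k}dt\leq Cy^{k+1}$. Since
\[
F|u'|-X\cdot u'\leq\tfrac12|u'-X|^2+\tfrac12V\leq C|u|^{2k},
\]
it follows that
\begin{equation}\label{spiral}
E(\sigma)\leq Cy^{3-k},\qquad E(\sigma)-\int_\sigma X\leq Cy^{k+1}.
\end{equation}

\medskip\noindent 2. An alternative.

Reversing the minimizer if necessary, we assume $\int_\alpha X\geq0$. Replace $\alpha$ by $\sigma$. The new curve meets $w$, so Lemma \ref{relax}(b) gives
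\[
E(\alpha)\leq E(\sigma)+\Lambda_w|\mP(\alpha)-\mP(\sigma)|=E(\sigma)+\Big|\int_\alpha X-\int_\sigma X\Big| .
\]
If $\int_\alpha X\leq\int_\sigma X$, then $E(\alpha)\leq2E(\sigma)$, because $|X|\leq F$. Otherwise $E(\alpha)-\int_\alpha X\leq E(\sigma)-\int_\sigma X$. Now $F-|X|=V/(F+|X|)\geq\delta|p|^{2k-2}F$. So by \eqref{spiral},
\begin{equation}\label{alt}
E(\alpha)\leq Cy^{3-k}\qquad\mbox{or}\qquad\int|\alpha|^{2k-2}F(\alpha)|\alpha'|\leq Cy^{k+1}.
\end{equation}

\medskip\noindent 3. A differential inequality.

Parametrize $\alpha$ by $E$-length on $[-L,L]$. For $0<\tau\leq L$ put
\[
y(\tau)=|\alpha(-\tau)|+|\alpha(\tau)|,\qquad T(\tau)=\int_{-\tau}^\tau|\alpha|^{2k-2}\,d\ell>0,\qquad\psi=T^{\frac{3-k}{k+1}} .
\]
Then $T'\geq\delta y^{2k-2}$. Applying \eqref{alt} to the portion over $[-\tau,\tau]$ gives
\begin{equation}\label{minpsi}
\min\{\tau,\psi(\tau)\}\leq Cy(\tau)^{3-k}.
\end{equation}
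Wherever $\psi(\tau)\leq\tau$, we thus have $T\leq Cy^{k+1}$, and so
\[
\psi'=\tfrac{3-k}{k+1}\,T^{-\frac{2k-2}{k+1}}\,T'\geq\delta,
\]
where we may take $\delta\leq1$. Since $\psi(0)=0$, it follows that $\psi(\tau)\geq\delta\tau$ for all $\tau$. Now \eqref{minpsi} at $\tau=L$ is the assertion.
\end{proof}

\begin{proof}[Proof of nonexistence in Theorem \ref{iff}]
Let $w=0$ and $a=|A-\mP([p,0])|$. Suppose that $|p|\leq a\leq a_0$ and that $\gamma$ is a minimizer from $p$ to $0$. By Lemma \ref{relax}(b), $E(\gamma)\leq Ca_0^2+\Lambda_wa_0$. For small $a_0$ this confines $\gamma$ to $B_{r_0}(0)$, and Lemma \ref{core} gives $E(\gamma)\leq C|p|$. Then
\[
\Lambda_wa=\Big|\int_\gamma X-\int_{[p,0]}X\Big|\leq E(\gamma)+E([p,0])\leq C|p| .
\]
This contradicts \eqref{window} if the constant there is large enough.
\end{proof}

\begin{rmrk}\rm
The regularity $C^{5,1}$ cannot be lowered to $C^{5,\theta}$ for any $\theta<1$. The well $W=|p|^2+|p|^{5+\theta}$ has $\kappa=0$. Yet Lemma \ref{core} applies to it with $X=X_0$, $\rho=\tr$ and $k=(5+\theta)/2$. The preceding proof then gives nonexistence, with $|p-w|^{3-k}$ in place of $|p-w|$ in \eqref{window}.
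\end{rmrk}

\section{The problem with two wells}

From now on $\Omega=\R^2$ and $Z=\{\pmi,\ppl\}$, and $m(A)$ is given by \eqref{isop}. Let $\Lambda=\min\{\Lambda_{\pmi},\Lambda_{\ppl}\}$. Every curve from $\pmi$ to $\ppl$ has $\Lambda(\gamma)=\Lambda$. Applying Lemma \ref{relax}(b) to a relaxed minimizer, we get
\begin{equation}\label{lip}
|m(A)-m(B)|\leq\Lambda|A-B| .
\end{equation}

\subsection{Existence for every area}

\begin{thm}\label{main}
Assume (H1)--(H3).

(i) If $\kappa(w)\leq0$ at some cheapest well $w$, then for every $A\in\R$ problem \eqref{isop} has a Lipschitz minimizer.

(ii) If $\kappa(w)>0$ at every cheapest well, then there is a potential $\widetilde W\geq W$, equal to $W$ near both wells and with $\widetilde W-W$ smooth, for which \eqref{isop} has no minimizer once $|A|$ is sufficiently large.
\end{thm}

\begin{proof}[Proof of (i)]
A relaxed minimizer has an arc that begins or ends at $w$. By Propositions \ref{mult}(a) and \ref{liouville}, its multiplier satisfies $|c|\neq\Lambda_w=\Lambda$. Now apply Proposition \ref{mult}(c).
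\end{proof}

Part (i) asks nothing of the other well beyond (H2). In particular, one well can prevent the loss of area at the other. Part (ii) will be proved at the end of the next subsection. Its conclusion need not hold for $W$ itself; see Remark \ref{barrier}.

\subsection{The regime of large area}

When $\kappa>0$, the outcome for large $|A|$ depends on the weighted Cheeger constant
\[
h:=\inf\big\{E(\sigma)/|\mP(\sigma)|:\ \sigma\ \mbox{a closed curve},\ \mP(\sigma)\neq0\big\}.
\]
Small ellipses about a cheapest well show that $0\leq h\leq\Lambda$. Closing up with a fixed curve, we see that
\begin{equation}\label{cheeger}
E(\gamma)-h|\mP(\gamma)|\geq-C_0\qquad\mbox{for every curve $\gamma$ from $\pmi$ to $\ppl$.}
\end{equation}
We may also attach to a fixed curve many copies of a nearly optimal closed curve, and use \eqref{lip} for the remaining area. Together these observations give $m(A)/|A|\to h$ as $|A|\to\infty$.

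\begin{thm}\label{large}
Assume in addition that $F(p)/|p|\to\infty$ as $|p|\to\infty$.

(i) If $W\in C^2(\R^2)$ and $h<\Lambda$, then \eqref{isop} has a Lipschitz minimizer for all large $|A|$. The multipliers tend to $\pm h$ as $A\to\pm\infty$.

(ii) If $\kappa>0$ at every cheapest well, and $E(\sigma)>\Lambda|\mP(\sigma)|$ for every non-constant closed curve $\sigma$, then \eqref{isop} has no minimizer once $|A|$ is sufficiently large.
\end{thm}

\begin{proof}[Proof of (i)]
Here $|\omega|\leq CF$ on all of $\R^2$, so $h>0$. We treat $A_n\to+\infty$, the other case being symmetric. Let $\gamma_n$ be relaxed minimizers, with multipliers $c_n$ and $L_n=E(\gamma_n)$. By Proposition \ref{mult}(c) it is enough to show that $c_n\to h$.

We have $L_n+\Lambda|A_n-\mP(\gamma_n)|=(h+o(1))A_n$. With \eqref{cheeger} and $h<\Lambda$, this gives $A_n-\mP(\gamma_n)=o(A_n)$. Hence
\begin{equation}\label{almost}
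L_n\to\infty,\qquad L_n-h\mP(\gamma_n)=o(L_n).
\end{equation}
By \eqref{om} and the growth of $F$, there are $\theta<1$ and a compact set $K\subset\R^2\setminus Z$ outside which $h|\omega|\leq\theta F$. So \eqref{almost} forces the part of $\gamma_n$ in $K$ to have $E$-length at least $\delta L_n$.

Parametrize each arc on $\R$ as in \eqref{ode}, and divide $\R$ into intervals of a small fixed length. On at least $\delta L_n$ of these intervals the solution $u$ meets $K$. On each of them $u$ stays in a fixed compact subset of $\R^2\setminus Z$, the derivatives $u'$ and $u''$ are bounded, and $|u'|\geq\delta$. Replace $u$ there by $u+s\chi\J u'$, where $\chi\geq0$ is a translate of a fixed bump function. On each interval this changes $E-h\mP$ by
\[
s\,(c_n-h)\int\chi|u'|^2\,dt+O(s^2),
\]
with a uniform error term. If $|c_n-h|$ stayed away from zero along a subsequence, then a small $s$ of fixed size and suitable sign would lower $E-h\mP$ by $\delta L_n$ in total. By \eqref{almost}, this contradicts \eqref{cheeger}.
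\end{proof}

\begin{proof}[Proof of (ii)]
Take $r_0$ so small that the discs of radius $r_0$ about the wells have disjoint closures and Lemma \ref{core} holds at each cheapest well. If there is a well $w$ with $\Lambda_w>\Lambda$, require also that $\Lambda|\omega|\leq\theta F$ on $\overline{B_{r_0}(w)}$ for some $\theta<1$. Let $\eta:\R^2\to[0,1]$ be continuous, vanish near $Z$, and equal $1$ outside $B_{r_0/2}(Z)$.

\medskip\noindent 1. A quantitative form of the hypothesis.

We claim that for some $\e>0$, every closed curve satisfies
\begin{equation}\label{gap}
E(\sigma)-\Lambda|\mP(\sigma)|\geq\e\int_\sigma\eta F\,ds .
\end{equation}
By Lemma \ref{relax}(a) and polygonal approximation, it suffices to consider polygons in general position. These split into finitely many simple closed polygons, over which $E$, $\mP$ and $\int\eta F\,ds$ are additive. So if the claim fails, there are simple closed polygons $\sigma_n$, $n\geq2$, with
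\begin{equation}\label{bad}
0<E(\sigma_n)-\Lambda|\mP(\sigma_n)|<\frac1n\int_{\sigma_n}\eta F\,ds\leq\frac1nE(\sigma_n).
\end{equation}
We let each $\sigma_n$ start at a point where $\eta>0$.

Choose $R$ so that $F(p)\geq2\Lambda|p|$ for $|p|\geq R$. The divergence theorem for the field $\frac12(1-R^2/|p|^2)_+\,p$ gives $\Lambda|\mP(\sigma_n)|\leq\Lambda\pi R^2+\frac14E(\sigma_n)$. If $\sigma_n$ misses $B_R(0)$, the field $p/2$ gives the same bound without the first term. By \eqref{bad}, the $\sigma_n$ therefore meet $B_R(0)$ and have bounded $E$-length.

Along a subsequence $\mP(\sigma_n)\to a$, and then $E(\sigma_n)\to\Lambda|a|$. Lemma \ref{relax}(c) provides a closed limit curve $\sigma$ with $E(\sigma)+\Lambda|a-\mP(\sigma)|\leq\Lambda|a|$. Thus $E(\sigma)\leq\Lambda|\mP(\sigma)|$, and $\sigma$ must be constant. So the $\sigma_n$ shrink to a point of the support of $\eta$, where $F>0$. But then $|\mP(\sigma_n)|=o(E(\sigma_n))$, contrary to \eqref{bad}.

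\medskip\noindent 2. A bound on minimizers.

Let $\gamma$ be a minimizer with area $A$. All constants below are independent of $A$. By \eqref{lip}, $E(\gamma)\leq\Lambda|A|+C$. Closing $\gamma$ up and using \eqref{gap}, we find that its $E$-length outside $B_{r_0/2}(Z)$ is bounded. Consider the components of $\gamma^{-1}(B_{r_0}(Z))$ on which $\gamma$ enters $B_{r_0/2}(Z)$. On each of them $\gamma$ crosses an annulus, so their number is bounded.

Let $\alpha$ be the portion of $\gamma$ over one such component. Near a cheapest well, $E(\alpha)\leq C$ by Lemma \ref{core}. Near a well with $\Lambda_w>\Lambda$, replace $\alpha$ by a line segment. Lemma \ref{relax}(b) then gives
\[
E(\alpha)\leq C+\Lambda\Big|\int_\alpha\omega\Big|\leq C+\theta E(\alpha),
\]
and again $E(\alpha)\leq C$. Hence $E(\gamma)\leq C$, and $|A|\leq C$ by \eqref{cheeger}, since here $h=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
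Add to $\Lambda\omega$ the gradient of a cut-off version of $g_3+g_4+g_5$ at each cheapest well. This gives a smooth field $Y$ with $\curl Y=\Lambda$ that equals $X$ near each cheapest well, and equals $(\Lambda/\Lambda_w)X_0$ near a well that is not cheapest. By \eqref{nf} and $\kappa>0$, there is $r>0$ such that $|Y|<F$ on $B_r(Z)\setminus Z$. Let $\chi:\R^2\to[0,1]$ be smooth, vanish on $B_{r/2}(Z)$, and equal $1$ outside $B_r(Z)$. Set
\[
\widetilde W=W+\chi\,\big(|Y|^2+|p|^4\big).
\]
Then $\widetilde W>|Y|^2$ off $Z$. So every non-constant closed curve $\sigma$ has $\widetilde W$-length greater than $|\int_\sigma Y|=\Lambda|\mP(\sigma)|$, and Theorem \ref{large}(ii) applies to $\widetilde W$.
\end{proof}

\begin{rmrk}\rm
For smooth superquadratic $W$, Theorems \ref{main} and \ref{large} decide existence for large $|A|$ in all cases but one. We leave open the case in which $\kappa>0$ at every cheapest well, $h=\Lambda$, and the infimum defining $h$ is attained.
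\end{rmrk}

\section{Application to the speeds of traveling waves}

In this section $W\in C^2(\R^2)$. A relaxed minimizer from $\pmi$ to $\ppl$ may have several arcs, but one of them runs from $\pmi$ to $\ppl$. If $u$ is the corresponding solution of \eqref{ode}, then $U(y)=u(\sqrt2\,y)$ solves \eqref{tw} with speed
\[
\nu=\sqrt2\,c
\]
and has finite energy $\int\frac12|U'|^2+W(U)\,dy$. All the arcs share the same multiplier, so the speed is known even when the minimizer has bubbles.

\subsection{An interval of speeds}

Let $c_-$ and $c_+$ be the infimum and supremum of the slopes $(m(B)-m(A))/(B-A)$, taken over all $A<B$.

\begin{thm}\label{speeds}
Let $W\in C^2(\R^2)$ be a double-well potential satisfying (H1)--(H3).

(i) $-\Lambda\leq c_-<0<c_+\leq\Lambda$, and $\min\{c_+,-c_-\}\geq h$.

(ii) The multiplier of any minimizer of \eqref{isop} lies in $[c_-,c_+]$. It equals $m'(A)$ if $m$ is differentiable at $A$.

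(iii) Every $c\in(c_-,c_+)$ is the multiplier of a Lipschitz minimizer of \eqref{isop} for some $A$. Consequently \eqref{tw} has a solution, converging exponentially to the wells, for every $\nu\in(\sqrt2\,c_-,\sqrt2\,c_+)$.
\end{thm}

\begin{proof}
By (H3) and \eqref{om}, a bound on $E$ gives a bound on $\mP$. Hence $m(A)\to\infty$ as $A\to\pm\infty$. Together with \eqref{lip} and \eqref{cheeger}, this proves (i). Part (ii) follows from Proposition \ref{mult}(b), used with both signs of $s$.

For (iii) suppose $0\leq c<c_+$, the other case being symmetric, and let $\phi(A)=m(A)-cA$. There are $A_1<A_2$ with $\phi(A_1)<\phi(A_2)$, and $\phi(A)\to\infty$ as $A\to-\infty$. So $\phi$ attains its minimum over $(-\infty,A_2]$ at an interior point $A$. Let $\gamma$ be a relaxed minimizer for this $A$, with multiplier $c'$. For small $s$ of either sign,
\[
m(A)+cs\leq m(A+s)\leq m(A)+c's+o(s),
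\]
so $c'=c$. Since $|c|<\Lambda$, Proposition \ref{mult}(c) shows that $\gamma$ is a Lipschitz minimizer. Both wells are hyperbolic for \eqref{ode}, which gives the exponential convergence.
\end{proof}

The relation $\nu=\sqrt2\,m'(A)$ is the counterpart of the energy--momentum relation for nonlinear Schr\"odinger waves; see for example \cite{CM}. Variational constructions of orbits asymptotic to equilibria go back at least to \cite{BK}, and for $|c|<h$ one could seek a wave by minimizing $E-c\mP$ globally. The use of local minima of $\phi$ is what gives the whole interval, even when $h=0$.

\subsection{Speeds that cannot occur}

The speed limit $\sqrt2\Lambda_w$ is proved in Section 4.3 of \cite{ABCDS} for wells that are radial or have no cubic terms. Cubic terms can affect it at one speed only.

\begin{prop}\label{limit}
Let $U$ be a finite-energy solution of \eqref{tw}, and let $W$ be $C^{5,1}$ near a well $w$. Then one of the following holds:
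\[
\nu^2<2\Lambda_w^2;\qquad\nu^2=2\Lambda_w^2\ \mbox{ and }\ \kappa(w)>0;\qquad\nu^2=2\Lambda_w^2+\lambda_1\lambda_2 .
\]
\end{prop}

\begin{proof}
The quantity $\frac12|U'|^2-W(U)$ is constant and integrable, hence zero. So $u(t)=U(t/\sqrt2)$ solves \eqref{ode} with $c=\nu/\sqrt2$ and $|u'|=F(u)$, and by uniqueness it never equals a well. If $|c|=\Lambda_w$, then $\kappa(w)>0$ by Proposition \ref{liouville}.

Let $|c|>\Lambda_w$. By \eqref{char} the linearization at $w$ has eigenvalues $\pm i\mu_1,\pm i\mu_2$, where
\[
\mu_1>\mu_2>0,\qquad\mu_1\mu_2=\lambda_1\lambda_2,\qquad(\mu_1-\mu_2)^2=c^2-\Lambda_w^2 .
\]
It therefore preserves a positive definite quadratic form $N_2$ in $x=(u-w,u')$. The relation $\mu_1=2\mu_2$ is equivalent to the third alternative. If it fails, then no three eigenvalues sum to zero. As in the proof of Proposition \ref{liouville}, we can then add a cubic form to $N_2$ to obtain $N$ with $N'=O(|x|^4)$. Thus $|(\log N)'|\leq C|x|^2$, which is integrable on the half-line where $u\to w$. This contradicts $N\to0$.
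\end{proof}

In particular, suppose that $W$ is smooth and $h=\Lambda$. Then every speed with $|\nu|<\sqrt2\Lambda$ occurs, and no finite-energy wave is faster than $\sqrt2\Lambda$, except possibly at one value of $|\nu|$. We do not decide whether that value can occur. When $h<\Lambda$ the range of speeds can be smaller, as our last example shows.

\begin{rmrk}\label{barrier}\rm
Let $\ppm=(\pm2,0)$ and $0<h_0<2$. In the closed unit discs about the wells let $W=\phi(r)$, where $r=|p-\ppm|$. Here $\phi$ is smooth, equals $r^2+r^4$ for small $r$, and satisfies $\min_{0<r\leq1}2\sqrt{\phi(r)}/r=h_0$. Choose a smooth field $Y$ with $\curl Y=h_0$ that equals $-\frac{h_0}2\J(p-\ppm)$ in these discs. Extend $W$ smoothly so that (H1)--(H3) hold and $W\geq|Y|^2$. The field $Y$ shows that $h\geq h_0$, and a circle shows that $h\leq h_0$.

Consider a finite-energy wave after its last entry into the unit disc about $\ppl$. By \eqref{ode}, the quantity $(u-\ppl)\cdot\J u'-\frac c2r^2$ is constant, and so it is zero. Hence $(r')^2=\phi(r)-c^2r^2/4$, and therefore $|c|\leq h_0$. Up to its endpoints, the set of speeds of all finite-energy waves is thus exactly $(-\sqrt2h,\sqrt2h)$, and the lower bound in Theorem \ref{speeds}(i) is sharp.

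Moreover, every relaxed minimizer has $|c|\leq h_0<2=\Lambda$. So \eqref{isop} is solvable for every $A$, although $\kappa=4$ at both wells. Together with Theorem \ref{main}(ii), this shows that when $\kappa>0$ the behavior of $W$ near its wells cannot decide the two-well problem in either direction.
\end{rmrk}

\end{document}
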